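# Dimension spectra of typical conformal systems and the conjectures of Das and Simmons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the local structure of the dimension spectrum of almost every analytic conformal iterated function system, with no assumption on the decay of its contraction ratios. Below an explicit threshold the spectrum has dense interior, above it the spectrum is null, and its local dimension is given by a formula. We also settle the three conjectures of Das and Simmons. All three fail as stated, but their mirror conjecture holds for similarity systems, and their law $\min(1,c/x)$ holds typically under a mild growth condition. The method also gives the sharp threshold $1/2$ for continuity of the density of random Bernoulli convolutions.

## 1. Introduction

A CIFS is an infinite conformal iterated function system $(u_n)_{n\ge1}$ on a compact set $X\subset\mathbb R^d$, in the sense of [MU1, DS]. In particular it satisfies the open set condition and has bounded distortion. Put $r_n=\sup_X|u_n'|$, and order the maps so that $1>r_1\ge r_2\ge\cdots$. For $A\subset\mathbb N$, let $\delta(A)$ be the Hausdorff dimension of the limit set of $(u_n)_{n\in A}$. The *dimension spectrum* and its local dimension are
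$$\Sigma=\{\delta(A):A\subset\mathbb N\},\qquad \dim_x\Sigma=\lim_{\varepsilon\to0}\dim_H\big(\Sigma\cap(x-\varepsilon,x+\varepsilon)\big).$$
Write
$$h=\max\Sigma,\qquad T_n(s)=\sum_{j>n}r_j^s,\qquad \theta=\inf\{s>0:T_0(s)<\infty\}.$$

### Previous results

The spectrum is compact and perfect and contains $[0,\theta]$ [MU1, CLU1]. It is an interval for real continued fractions (the Texan conjecture, [KZ]) and for complex ones [CLU1]. For particular digit sets it is a finite union of intervals, or has both an interval and a nowhere dense part [CLU2, CLN]. These intervals come from greedy criteria, which require a letter to be outweighed by all later letters together.

Das and Simmons [DS] showed that not every compact perfect set containing $0$ is a spectrum, and that a spectrum can have dimension zero. They proposed a general structure theory in three conjectures.

* **Mirror conjecture.** If $\Sigma$ and $h-\Sigma$ are both spectra, then $\Sigma$ is an interval.
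* **Regularity conjecture.** The function $x\mapsto\dim_x\Sigma$ is continuous and nonincreasing on $\Sigma$.
* **Trichotomy conjecture.** Either $\Sigma$ is a finite union of intervals, or $\dim_H\Sigma=0$, or $\dim_x\Sigma=\min(1,c/x)$ on $\Sigma$ for some $0<c<h$.

To our knowledge all three have remained open.

### New results

For $s>\theta$ define
$$\chi(s)=\limsup_{n\to\infty}\frac{-\log_2T_n(s)}{n},$$
and put
$$s_*=\sup\big(\{\theta\}\cup\{s>\theta:\chi(s)<1\}\big),\qquad c=\liminf_{n\to\infty}\frac{n}{-\log_2r_n}.$$
These quantities lie in $[0,\infty]$.

Call a CIFS *analytic* if $u_n$ and $\log|u_n'|$ extend holomorphically to a fixed neighbourhood of $X$ in $\mathbb C^d$, on which $\|Du_n\|/r_n$ and $\log|u_n'|-\log r_n$ are uniformly bounded. This covers similarities and Möbius maps. By the theorems of Koebe and Liouville it also covers every CIFS with $d\ge2$.

We perturb a system by shrinking each image slightly. Choose $p_n\in u_n(X)$ and $\epsilon_n\in(0,\frac12]$ with $\log\epsilon_n/\log r_n\to0$; an arbitrarily small constant $\epsilon_n$ is allowed. Set
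$$u_n^t=u_n-\epsilon_nt\,(u_n-p_n),\qquad 0\le t\le1. \tag{1}$$
We assume that $(u_n^{t_n})$ is a CIFS on $X$ for every sequence $(t_n)$. This holds, for example, if $X$ and the sets $u_n(X)$ are convex.

**Theorem A.** *Let $(u_n)$ be an analytic CIFS, and let the $t_n$ be independent and uniform on $[0,1]$. Almost surely the spectrum $\Sigma$ of $(u_n^{t_n})$ has the following properties.*

1. *$\dim_x\Sigma=\min(1,1/\chi(x))$ for every $x\in\Sigma$ with $x>\theta$.*
2. *Every point of $\Sigma\cap[0,s_*)$ lies in the closure of the interior of $\Sigma$.*
3. *$\Sigma\cap(s_*,\infty)$ is Lebesgue null.*

*If $\theta=0$ or $c=\infty$, then $s_*=c$ and $\dim_x\Sigma=\min(1,c/x)$ for every positive $x\in\Sigma$.*

With Lemma 1 below, this shows that the typical local dimension is nonincreasing, and continuous except possibly at $\theta$. The condition "$\theta=0$ or $c=\infty$" fails only if $r_n$ is polynomially large along one subsequence and exponentially small along another.

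Theorem A does not decide the structure of an individual system, and its exceptions do occur.

**Theorem B.** *The regularity and trichotomy conjectures are false.*

1. *There is a set of continued fraction digits whose spectrum is the union of $[0,\frac12]$ and a subset of $(\frac12,1]$ that has dimension zero and accumulates at $\frac12$.*
2. *There is a Möbius CIFS on $[0,1]$ with $\theta=0$, and points $0<x_1<x_2$ of $\Sigma$, such that $\dim_{x_1}\Sigma=0$ and $x_2$ is an interior point of $\Sigma$.*

**Theorem C.** *The mirror conjecture is true when both systems consist of similarities. It is false in general: some $C^\infty$ CIFS on $[0,1]$ has spectrum $[0,a]\cup[h-a,h]$ with $0<a<h/2$.*

In particular, some conformal spectrum is not the spectrum of any similarity system. This addresses another question in [DS].

Finally, let $\lambda_1,\lambda_2,\dots$ be independent and uniform on a nondegenerate closed interval in $(0,1)$, and put $\lambda_g=\exp\mathbb E\log\lambda_1$. The *random Bernoulli convolution* $\mu$ is the law of $\sum_jb_j\lambda_1\cdots\lambda_j$, where the $\lambda_j$ are frozen and the $b_j\in\{0,1\}$ are independent fair bits. It is almost surely singular if $\lambda_g<1/2$. Peres, Simon and Solomyak [PSS] obtained an $L^2$ density for $\lambda_g>1/2$ and a continuous density for $\lambda_g>\sqrt e/2$. Baker, Koivusalo, Troscheit and Zhang [BKTZ] lowered the second bound to $2/\pi$ and asked for the optimal threshold.

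**Theorem D.** *If $\lambda_g>1/2$, then almost surely $\mu$ has a Hölder continuous density. In particular its support has nonempty interior.*

Sharp results on interior are known when every vertex of the construction tree carries its own random variable [DSSS, BR]. Here $n$ random variables must control $2^n$ points, so the points satisfy many relations. We estimate high moments and show, by the Littlewood–Offord inequality, that the tuples on which there is no cancellation are rare.

## 2. Deterministic estimates

Let $P_A(s)=\lim_k\frac1k\log\sum_{w\in A^k}\|u_w'\|^s$ be the pressure. We use Bowen's formula [MU1]:
$$\delta(A)=\inf\{s\ge0:P_A(s)\le0\}=\sup\{\delta(F):F\subset A\text{ finite}\}.$$
Also $P_A(s+e)\le P_A(s)+e\log r_1$ for $e\ge0$.

**Lemma 1.** *For $\theta<s<s'$,*
$$\frac{s'}s\chi(s)\le\chi(s')\le\frac{s'-\theta}{s-\theta}\chi(s),\qquad \frac{s-\theta}{c}\le\chi(s)\le\frac sc .$$
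*Thus $\chi$ is identically $0$, identically $\infty$, or continuous and strictly increasing.*

*Proof.* Fix $q\in(\theta,s)$ and take $n$ so large that $T_n(q)\le1$. Monotonicity of $\ell^p$ norms and Hölder's inequality give
$$T_n(s)^{(s'-q)/(s-q)}\le T_n(s')\le T_n(s)^{s'/s}.$$
Also $r_{n+1}^s\le T_n(s)\le r_{n+1}^{s-q}$. Take logarithms, let $n\to\infty$, and then let $q\downarrow\theta$. ∎

The next estimate is of a standard type; compare [CLU1].

**Lemma 2.** *Consider any CIFS whose $n$th map has derivative bounded by $r_n$, and let $s>\theta$. There is $C$ such that for all large $n$ and all $A$,*
$$\delta(A)\le\max\{s,\delta(A\cap[1,n])\}+CT_n(s).$$
*Consequently $\dim_H(\Sigma\cap[s,\infty))\le1/\chi(s)$.*

*Proof.* Put $F=A\cap[1,n]$ and $z=\max\{s,\delta(F)\}+e$, where $0<e\le1$. Bounded distortion gives
$$\sum_{w\in F^k}\|u_w'\|^z\lesssim \exp(kP_F(z))\le r_1^{ke}.$$
So the sum over all words in $F$, including the empty word, is at most $C'/e$. Split each word in $A$ at its letters greater than $n$. This bounds the sum over all words in $A$ by $\sum_{j\ge0}(C'/e)^{j+1}T_n(s)^j$. The series converges for $e=2C'T_n(s)$, and then $\delta(A)\le z$.

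It follows that $\Sigma\cap[s,\infty)$ is covered by $2^n$ intervals of length $CT_n(s)$, which gives the dimension bound. ∎

## 3. The moment method

Fix an even integer $K$. Choose $c_K>0$ with the following property: whenever a coordinate vector lies in the span of a subset of $\{0,1\}^K$, it is a combination of that subset whose coefficients have $\ell^1$ norm at most $1/c_K$.

Given $v_1,\dots,v_n\in\{0,1\}^K$, define
$$\Pi=\{j:v_j\notin\operatorname{span}(v_1,\dots,v_{j-1})\},\qquad S=\sum_{j\in\Pi}j+(K-|\Pi|)n.$$
Call the sequence *$Q$-degenerate* if, for some $\xi\in\mathbb R^K$ with $\min_i|\xi_i|\ge1$, fewer than $Q$ indices $j$ satisfy $|\xi\cdot v_j|\ge c_K$.

**Lemma 3.** *Let $v_1,\dots,v_n$ be independent and uniform on $\{0,1\}^K$, and let $\mathcal D$ be the event that they are $Q$-degenerate. For $0<\beta<1$,*
$$\mathbb E\big[1_{\mathcal D}\,2^{(1-\beta)S}\big]\le C_{K,Q}\,n^{K+Q}K^{-\beta n/2}.$$

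*Proof.* We use two tools familiar from the work of Komlós and Odlyzko on random $0$–$1$ matrices.

For $\xi$ as above, the span $V$ of $\{v\in\{0,1\}^K:|\xi\cdot v|<c_K\}$ contains no coordinate vector. Hence $V^\perp$ contains a vector $a$ with no zero coordinate. For such $a$, Erdős's Littlewood–Offord inequality [E] states that
$$\mathbb P(a\cdot v_1=0)\le2^{-K}\binom K{K/2}\le K^{-1/2}.$$
There are $O_K(1)$ possible spaces $V$. On $\mathcal D$, one of them contains all but at most $Q$ of the $v_j$. Therefore
$$\mathbb P(\mathcal D)\le C_{K,Q}\,n^QK^{-n/2}.$$

A subspace of dimension $r$ contains at most $2^r$ points of $\{0,1\}^K$. Exposing the vectors in order gives, for each possible value $\Pi_0$ of $\Pi$,
$$\mathbb P(\Pi=\Pi_0)\le\prod_{j\le n,\ j\notin\Pi_0}2^{-(K-|\Pi_0\cap[1,j]|)}\le2^{K^2-S(\Pi_0)}.$$
Now use $\mathbb P(\mathcal D,\ \Pi=\Pi_0)\le\mathbb P(\mathcal D)^\beta\,\mathbb P(\Pi=\Pi_0)^{1-\beta}$, and sum over the at most $(n+1)^K$ sets $\Pi_0$. ∎

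From now on $\mathbb E$ denotes expectation over the parameters $t_n$ or $\lambda_n$.

Fix a real even Schwartz function $\phi$ with $\hat\phi=1$ on $[-1,1]$ and $\operatorname{supp}\hat\phi\subset[-2,2]$. Put $\phi_\rho=\rho^{-1}\phi(\cdot/\rho)$ and $\psi_\rho=\phi_{\rho/2}-\phi_\rho$. Then
$$\psi_\rho(y)=\frac1{2\pi\rho}\int_{1\le|\xi|\le4}\hat\psi_1(\xi)e^{i\xi y/\rho}\,d\xi. \tag{2}$$

**Lemma 4.** *Let $B$ range over a probability space and $z$ over a compact interval. Let $f_B(z)$ be real functions, depending also on the random parameters, that are uniformly bounded and uniformly Lipschitz in $z$. Let $\mu_z$ be the law of $B\mapsto f_B(z)$. Suppose that for some $\gamma\in(0,1]$ and some event $\mathcal G$,*
$$\mathbb E\big[1_{\mathcal G}\,(\mu_z*\psi_\rho(y))^K\big]\lesssim\rho^{(\gamma-1)K+7} \tag{3}$$
*uniformly in $z$, $y$ and small $\rho$. Then almost surely on $\mathcal G$, for dyadic $\rho\le1$,*
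$$\sup_z\|\mu_z*\psi_\rho\|_\infty=O(\rho^{\gamma-1+1/(2K)}).$$

*Proof.* The function $\mu_z*\psi_\rho(y)$ is $O(\rho^{-2})$-Lipschitz in $(z,y)$, and it is $O(\rho)$ for $y$ outside a fixed interval. It therefore suffices to consider a grid of mesh $\rho^3$ with $O(\rho^{-6})$ points. By Markov's inequality, its modulus at a given point exceeds $\rho^{\gamma-1+1/(2K)}$ with probability $O(\rho^{13/2})$. Apply the Borel–Cantelli lemma. ∎

### Proof of Theorem D

Put $Z_j=\lambda_1\cdots\lambda_j$ and $f_B=\sum_{j\in B}Z_j$. Choose $\kappa,\beta$ with $-\log_2\lambda_g<\kappa<1-\beta<1$. By the law of large numbers it suffices to work, for each fixed $m$, on the event
$$\mathcal G=\{Z_j\ge x_j\text{ for all }j\},\qquad x_j=2^{-\kappa j}/m.$$
Given $\rho$, let $n=\lceil\log_2(1/\rho)/(1-\beta)\rceil$. Then $\rho/x_j\lesssim\rho^\eta$ for $j\le n$, where $\eta=1-\kappa/(1-\beta)>0$.

The left side of (3) is the average, over independent uniformly random $B_1,\dots,B_K\subset\mathbb N$, of
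$$H=\mathbb E\Big[1_{\mathcal G}\prod_{i=1}^K\psi_\rho(y-f_{B_i})\Big].$$
Put $v_j=(1_{B_i}(j))_{i\le K}$ for $j\le n$.

For a set $J$ of boundedly many indices we use the following change of variables. For each maximal run $j,\dots,j'$ of consecutive elements of $J$, replace $\lambda_{j'+1}$ by $\lambda_j\cdots\lambda_{j'+1}\in(0,1)$. These new variables and $(\lambda_j)_{j\in J}$ have a bounded joint density. In the new coordinates, the $Z_i$ with $i\notin J$ do not depend on $(\lambda_j)_{j\in J}$.

*A bound for every tuple.* Take $J=\Pi$. Choose $|\Pi|$ rows $i$ on which the matrix $(v_j)_{j\in\Pi}$ is invertible, and bound the other factors in $H$ by $O(1/\rho)$. The map from $(\lambda_j)_{j\in\Pi}$ to the chosen $f_{B_i}$ is injective. On $\mathcal G$ its Jacobian has modulus at least $\prod_{\Pi}Z_{j-1}\ge\prod_\Pi x_j$. Hence
$$|H|\lesssim\rho^{-(K-|\Pi|)}\prod_{j\in\Pi}x_j^{-1}\lesssim2^{(1-\beta)S}.$$

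*A bound for tuples that are not $Q$-degenerate.* Let $Q$ be even. Insert (2) in each factor and fix $\xi=(\xi_1,\dots,\xi_K)$. Let $J$ consist of $Q/2$ pairwise nonadjacent indices with $|\xi\cdot v_j|\ge c_K$. Up to a bounded factor, the integral over $(\lambda_j)_{j\in J}$ is a product of integrals
$$\int e^{-i\lambda Z_{j-1}(\xi\cdot v_j)/\rho}\,\frac{d\lambda}{\lambda}.$$
Each is taken over a subinterval of the range of $\lambda_j$, which is empty unless $Z_{j-1}\ge x_j$. Each is therefore $O(\rho/x_j)$, and $|H|\lesssim\rho^{-K+\eta Q/2}$.

Choose $K$ with $K^{\beta/2}\ge2^8$, and then $Q\ge2(K+7)/\eta$. Since $\rho\ge2^{-n}$, the two bounds and Lemma 3 give (3) with $\gamma=1$. By Lemma 4, $\|\mu*\psi_\rho\|_\infty=O(\rho^{1/(2K)})$. This is the Littlewood–Paley criterion for a Hölder density of exponent $1/(2K)$. ∎

## 4. The spectrum near a finite subsystem

We allow slightly more general families than (1). Assume that $(u_n^{t_n})$ is always a CIFS on $X$, analytic with uniform bounds, and that $r_n/2\le\sup_X|(u_n^t)'|\le r_n$. The numbers $\epsilon_n$ are as before.

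Let $W\subset\mathbb C^d$ be a sufficiently small metric neighbourhood of $X$. All the maps are uniform contractions there, so they send $W$ into a fixed compact subset of $W$. On the bounded holomorphic functions on $W$, define
$$L_n(z,t)f=|(u_n^t)'|^z\,f\circ u_n^t,\qquad L_A(z)=\sum_{n\in A}L_n(z,t_n).$$
For $z$ in a compact subset of $(\theta,\infty)$ we have $\|L_n\|\lesssim r_n^z$, and $L_A(z)$ is $C^1$ in $z$ with uniformly bounded derivative.

Fix a finite set $F$ and the parameters $(t_n)_{n\in F}$, and suppose $s=\delta(F)>\theta$. We use the Ruelle–Perron–Frobenius theorem [R, MU2] in the following form. The compact operator $L_F(s)$ has the simple eigenvalue $1$, and the rest of its spectrum lies in the open unit disc. Moreover $L_F(s)^kf\to g\int f\,d\nu$, where $g>0$ on $X$ and $\nu$ is a probability measure on $X$.

By perturbation theory, the leading eigenvalue $\Lambda(L)$ is a bounded holomorphic function of $L$ near $L_F(s)$. Its derivative at $L_F(s)$ is
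$$\ell(Y)=\int Yg\,d\nu .$$
When $L_A(z)$ is close to $L_F(s)$, applying its powers to the function $1$ shows that $\Lambda(L_A(z))=e^{P_A(z)}$.

Put $x_n=\epsilon_nr_n^z$ and $w_n(t)=\ell(\partial_tL_n(z,t))$. We assume the following transversality condition, for large $n$ and uniformly for $t\in[0,1]$ and $z$ near $s$:
$$\|\partial_t^kL_n(z,t)\|\le C_kx_n\quad(k\ge1),\qquad |w_n(t)|\asymp x_n. \tag{T}$$

**Proposition 5.** *Assume (T). For almost every choice of the remaining parameters, $\dim_s\Sigma\ge\min(1,1/\chi(s))$. If $\chi(s)<1$, then almost surely every neighbourhood of $s$ contains an interval of $\Sigma$.*

*Proof.* We may assume $\chi(s)<\infty$. Fix $\gamma\in(0,1]$ with $\gamma\chi(s)<1$.

**Step 1: constants.** By Lemma 1 there are $\kappa>0$ with $\gamma\kappa<1$, and a compact interval $I_0\subset(\theta,\infty)$ with $s$ in its interior, such that
$$T_n(z)\gtrsim2^{-\kappa n}\qquad(n\ge0,\ z\in I_0). \tag{4}$$
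Choose $\eta\in(0,\frac14)$ so small that
$$\kappa'=\frac{\kappa(1+\eta)}{(1-2\eta)(1-\eta)}\quad\text{satisfies}\quad\gamma\kappa'=1-\beta\ \text{ with }\beta>0.$$
Choose an even $K$ with $K^{\beta/2}>2^{7\kappa'}$, and then $\tau>0$ sufficiently small in terms of $K$.

Take a sufficiently small compact interval $I\subset I_0$ with $s$ in its interior, and then a sufficiently large $N\ge\max F$. For $z\in I$ and $B\subset(N,\infty)$, the operator $L=L_{F\cup B}(z)$ is then as close to $L_F(s)$ as we wish. Write $f_B(z)=\Lambda(L)$. By (T), continuity of $D\Lambda$ and the chain rule, for $n>N$ we have
$$D\Lambda(L)L_n\asymp r_n^z,\qquad |D\Lambda(L)\partial_tL_n-w_n|\le\tau|w_n|,\qquad |\partial^\alpha\partial_{t_n}f_B|\le C_{|\alpha|}x_n. \tag{5}$$
Here $\partial^\alpha$ is any derivative in the parameters with index greater than $N$. Also $-\partial_zf_B\asymp1$ on $I$, and $f_B=1$ at the point $\delta(F\cup B)$, which is interior to $I$.

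Implied constants below may depend on all these choices, but not on $\rho$, $z$, $y$, $B$ or the remaining parameters.

**Step 2: a random alphabet.** Let *class $k$* consist of the $N_k$ letters with $2^{-k-1}<r_n\le2^{-k}$. Since $\min I_0>\theta$, there is $b>0$ with
$$N_k2^{-kz}\lesssim2^{-bk}. \tag{6}$$
Put $\sigma=\eta b/4$. Call class $k$ *crowded* if $k$ exceeds a large fixed threshold and $N_k\ge2^{2\sigma k}$.

From the last letters of each crowded class form disjoint *bundles*: take $M_k=\lceil2^{\sigma k}\rceil$ bundles of each size $2^i$ with $1\le2^i\le2^{-2\sigma k}N_k$. This uses at most $4\cdot2^{-\sigma k}N_k\le\eta N_k$ letters, all greater than $N$. Call the other letters greater than $N$ *free*, and list them as $m_1<m_2<\cdots$. At least $(1-\eta)m-N$ of the first $m$ letters are free.

Let $B$ contain each bundle and each free letter independently with probability $\frac12$. Let $\mu_z$ be the law of $f_B(z)$. We prove (3), with $\mathcal G$ the whole space. Fix $z$ and a small $\rho$, and call class $k$ *fine* if $2^{-kz}<\rho^{1-\eta}$.

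**Step 3: suppose some fine crowded class has $2^{-2\sigma k}N_k2^{-kz}\ge\rho$.** By (6), $2^{-bk}\gtrsim\rho$. Hence $k\asymp\log(1/\rho)$, and $M=M_k$ lies between a fixed positive power of $1/\rho$ and $\rho^{-1/8}$.

Let $c_1$ be a small constant. If $2^{-kz}\le c_1\rho$, select the $M$ bundles of the size $2^i$ for which $c_1\rho/2<2^i2^{-kz}\le c_1\rho$. Otherwise select the $M$ singleton bundles. In both cases their operators $Y_1,\dots,Y_M$ have norm $O(\rho^{3/4})$.

Condition on the part of $B$, and on the parameters, outside the selected bundles. Let $L$ be the operator of $F$ together with that part of $B$. Put $a_j=D\Lambda(L)Y_j$. Then
$$\Lambda\Big(L+\sum_j\zeta_jY_j\Big)=\Lambda(L)+\sum_ja_j\zeta_j+R(\zeta).$$
On the complex polydisc $|\zeta_j|\le\rho^{-1/8}$ we have $\|\sum\zeta_jY_j\|\lesssim\rho^{1/2}$, so $|R|\lesssim\rho$. For $1\le|\xi|\le4$, Cauchy's estimates show that the coefficient of $\zeta^\alpha$ in $e^{-i\xi R/\rho}$ is $O(\rho^{|\alpha|/8})$. Average this Taylor series term by term over $\zeta\in\{0,1\}^M$. The conditional average of $e^{-i\xi f_B/\rho}$ then has modulus
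$$\lesssim\prod_{j=1}^M\Big(\Big|\cos\frac{\xi a_j}{2\rho}\Big|+\rho^{1/8}\Big). \tag{7}$$

These factors depend on disjoint sets of parameters, so they are independent. In the first case, (5) places $|\xi a_j/2\rho|$ in a fixed compact subset of $(0,\pi)$.

In the second case, $\xi a_j/2\rho$ is a monotone function of a single $t_n$, with derivative of modulus $\asymp x_n/\rho\gtrsim\epsilon_n$. With probability at least $\frac12$, its distance from $\pi\mathbb Z$ is therefore $\gtrsim\epsilon_n=\rho^{o(1)}$.

In both cases each factor of (7) has expectation at most $1-\rho^{o(1)}$. Thus $\mathbb E|\hat\mu_z(\xi/\rho)|=O(\rho^q)$ for every $q$. Together with (2) and $|\hat\mu_z|\le1$, this gives (3).

**Step 4: suppose there is no such class.** Every fine class then satisfies $N_k2^{-kz}\le2^{2\sigma k}\rho^{1-\eta}$. Let $m$ be the number of letters in classes that are not fine. Use the last bound when $2^{-bk}\ge\rho$, and (6) otherwise. This gives
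$$T_m(z)\lesssim\rho^{1-2\eta}.$$
For $l\le m$ we have $r_l^z\gtrsim\rho^{1-\eta}$. Hence by (4),
$$2^{-\kappa m}\lesssim\rho^{1-2\eta},\qquad 2^{-\kappa l}\lesssim T_l(z)\le mr_l^z+T_m(z)\lesssim m\,r_l^{z(1-2\eta)}.$$
Let $n$ be the number of free letters up to $m$. We have $m\le n/(1-\eta)+O(1)$, $m_j\le j/(1-\eta)+O(1)$ and $x_l\gtrsim r_l^{z(1+\eta)}$. Therefore, for $j\le n$,
$$\rho\gtrsim2^{-\kappa'n},\qquad x_{m_j}\gtrsim n^{-3}2^{-\kappa'j},\qquad \rho/x_{m_j}\lesssim\rho^{\eta^2}. \tag{8}$$

Take independent copies $B_1,\dots,B_K$ of $B$, and put
$$H=\mathbb E\prod_{i=1}^K\psi_\rho(y-f_{B_i}(z)),\qquad v_j=(1_{B_i}(m_j))_{i\le K}\quad(j\le n).$$
The $v_j$ are independent and uniform on $\{0,1\}^K$.

*A bound for every tuple.* Freeze all parameters except the $t_{m_j}$ with $j\in\Pi$. Replace these by the coordinates $q_j=\int_0^{t_{m_j}}w_{m_j}(t)\,dt$. The $q_j$ range over a box, are independent, and have densities $O(1/x_{m_j})$. By (5), the matrix $(\partial f_{B_i}/\partial q_j)$ differs from $(v_j)_{j\in\Pi}$ by at most $\tau$ in each entry.

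Choose $|\Pi|$ rows on which $(v_j)_{j\in\Pi}$ is invertible. Since $\tau$ is small and the box is convex, the corresponding $f_{B_i}$ form a bi-Lipschitz function of $(q_j)$, with constants depending only on $K$. Integrate these factors and bound the others by $O(1/\rho)$. With (8) this gives
$$|H|\lesssim\rho^{-K}\prod_{j\in\Pi}\frac\rho{x_{m_j}}\lesssim\rho^{-K}\prod_{j\in\Pi}\Big(\frac\rho{x_{m_j}}\Big)^\gamma\lesssim\rho^{(\gamma-1)K}n^{3K}2^{(1-\beta)S}.$$

*A bound for tuples that are not $Q$-degenerate.* Insert (2), fix $\xi$, and put $\Psi=\rho^{-1}\sum_i\xi_if_{B_i}$. There are $Q$ indices $j$ with $|\xi\cdot v_j|\ge c_K$. For each of them, (5) gives
$$|\partial_{t_{m_j}}\Psi|\ge(c_K-4K\tau)|w_{m_j}|/\rho\gtrsim x_{m_j}/\rho.$$
By (5) again, $1/\partial_{t_{m_j}}\Psi$ and its derivatives of any fixed order are $O(\rho/x_{m_j})$. Integrate $e^{-i\Psi}$ by parts once in each of these $Q$ variables. Each integration gains a factor $O(\rho/x_{m_j})$, in the boundary terms as well as in the interior term. Thus $|H|\lesssim\rho^{-K+\eta^2Q}$.

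Take $Q\ge(K+7)/\eta^2$. By Lemma 3, the average of $|H|$ is
$$\lesssim\rho^7+\rho^{(\gamma-1)K}n^{4K+Q}K^{-\beta n/2}.$$
By the choice of $K$ and (8), $n^{4K+Q}K^{-\beta n/2}\lesssim2^{-7\kappa'n}\lesssim\rho^7$. This proves (3).

**Step 5: dimension.** Fix parameters for which the conclusion of Lemma 4 holds; constants may now depend on them. Summing over dyadic scales gives $\|\mu_z*\phi_\rho\|_\infty\lesssim\rho^{\gamma-1}$, uniformly in $z$.

Choose a Schwartz function $\omega\ge1_{[-1,1]}$ with $\operatorname{supp}\hat\omega\subset[-1,1]$. Since $\omega_\rho=\omega_\rho*\phi_\rho$, we obtain $\mu_z[y-\rho,y+\rho]\lesssim\rho^\gamma$.

If $|\delta(F\cup B)-z|\le\rho$, then $|f_B(z)-1|\lesssim\rho$. So the law of $\delta(F\cup B)$ gives mass $O(\rho^\gamma)$ to intervals of length $\rho$. The mass distribution principle yields $\dim_H(\Sigma\cap I)\ge\gamma$.

**Step 6: interior.** If $\chi(s)<1$, take $\gamma=1$. By Lemma 4, $\mu_z*\phi_\rho(1)$ converges uniformly along dyadic $\rho$ to a continuous function $p(z)$ on $I$. If $z\notin\Sigma$, then $|f_B(z)-1|\gtrsim\operatorname{dist}(z,\Sigma)>0$ for all $B$, so $p(z)=0$.

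On the other hand, for each $B$ a change of variable gives
$$\int_I\phi_\rho(1-f_B(z))\,dz\longrightarrow\big|\partial_zf_B(\delta(F\cup B))\big|^{-1}\asymp1,$$
and these integrals are uniformly bounded. Averaging over $B$ gives $\int_Ip>0$. Hence $\{p\ne0\}$ contains an interval, and this interval lies in $\Sigma$.

Letting $I$ shrink to $s$ and $\gamma$ increase to $\min(1,1/\chi(s))$, along sequences, completes the proof. ∎

## 5. Proof of Theorem A

We first check (T) for the family (1). With $e=\epsilon_nt$,
$$L_n(z,t)f=(1-e)^z|u_n'|^z\,f\big(u_n-e(u_n-p_n)\big).$$
On $W$ we have $|u_n-p_n|\lesssim r_n$. So for large $n$ this operator is holomorphic in $|e|<\frac34$, with norm $O(r_n^z)$. Cauchy's estimates give the first half of (T). The second half follows from
$$w_n(t)=-\epsilon_n\int|u_n'|^z\big(z(1-e)^{z-1}g\circ u_n^t+O(r_n)\big)\,d\nu .$$

The compact set $\Sigma$ is the closure of the countable set $\{\delta(F):F\text{ finite}\}$. It therefore depends measurably on the parameters, and the conclusions of Proposition 5 define measurable events. By Fubini's theorem, almost surely they hold for every finite $F$ with $\delta(F)>\theta$.

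Every $x\in\Sigma$ with $x>\theta$ is a limit of such values $\delta(F)\le x$. The local dimension is upper semicontinuous, and $\min(1,1/\chi)$ is continuous. This gives the lower bound in (1) of the theorem, and Lemma 2 gives the upper bound.

The same approximation proves assertion (2) for $x>\theta$. If $x\le\theta$ and $\theta>0$, use $[0,\theta]\subset\Sigma$. If $x=\theta=0$, approximate by the positive numbers $\delta(\{n,n+1\})\to0$.

For $s>s_*$, Lemma 1 gives $\chi(s)>1$, so Lemma 2 proves assertion (3). Finally, if $\theta=0$ or $c=\infty$, Lemma 1 gives $\chi(s)=s/c$. ∎

## 6. Proof of Theorem B

**(1)** Let $M_1=2$ and $M_{k+1}=2^{M_k^2}$. Use the maps $x\mapsto1/(a+x)$ with $a\in E=\mathbb N\cap\bigcup_k[M_k,2M_k]$. Block $k$ contributes $\asymp M_k^{1-2s}$ to $T_0(s)$. Thus $\theta=\frac12$ and $T_0(\frac12)=\infty$.

At the end of block $k$ we have $n\le2M_k$ and $T_n(s)\lesssim M_{k+1}^{1-2s}$ for $s>\frac12$. Hence $\chi\equiv\infty$, and $\Sigma\cap(\frac12,1]$ has dimension zero by Lemma 2.

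The pressure of the digit set $E\cap[N,\infty)$ lies between $\log\sum(a+1)^{-2s}$ and $\log\sum a^{-2s}$, with sums over that set. The first is positive for $s$ slightly above $\frac12$. The second tends to $-\infty$ as $N\to\infty$, for each $s>\frac12$. So the dimensions of these subsystems exceed $\frac12$ and tend to $\frac12$.

**(2)** On $[0,1]$ take
$$u_1(x)=\frac x{10},\qquad u_2(x)=\frac{x+2}{10},\qquad u_3(x)=\frac12+\frac{x}{100(1+x)},$$
$$u_n^t(x)=r_nx+1-\frac1n+\epsilon_nt,\qquad\epsilon_n=\frac1{4n^2}\qquad(n\ge4).$$
Here $r_4,r_5,\dots$ consists of a block of $k^2$ copies of $2^{-k^2}$ for each $k\ge k_0$, with $k_0$ large. The images are disjoint. We have $\theta=0$, $c=\infty$ and $\log\epsilon_n/\log r_n\to0$.

Put $x_1=\delta(\{1,2\})=\log_{10}2$. Since $10^{-x_1}+100^{-x_1}=\frac34$ and $k_0$ is large, the alphabets omitting $1$ or $2$ have dimension bounded above by a number less than $x_1$. Those containing $\{1,2,3\}$ have dimension at least $\delta(\{1,2,3\})>x_1$.

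So only subsystems of similarities contribute near $x_1$. Their dimension depends only on how many letters they take from each block. Truncated after block $k$, they have at most $\prod_{j\le k}(j^2+1)=2^{O(k\log k)}$ different dimensions. By Lemma 2 with $s=x_1/2$, that many intervals of length $O(2^{-sk^2})$ cover $\Sigma$ near $x_1$. Thus $\dim_{x_1}\Sigma=0$ for all parameters.

Now take $F=\{1,2,3\}$ and $s=\delta(F)$. Compositions of $u_1,u_2,u_3$ are increasing and concave, so $g=\lim L_F(s)^k1$ is nonincreasing. Differentiating $g=L_F(s)g$ gives
$$g'\le\big((u_3')^s\big)'\,g\circ u_3<0\quad\text{on }[0,1].$$
Hence $w_n(t)=\epsilon_nr_n^z\int g'\circ u_n^t\,d\nu$ has modulus $\asymp\epsilon_nr_n^z$. Cauchy's estimates give the rest of (T). Since $\chi\equiv0$, Proposition 5 shows that almost surely $\Sigma$ contains intervals arbitrarily near $s>x_1$. ∎

The first example contradicts continuity and the second contradicts monotonicity. Neither belongs to any of the three conjectured types.

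## 7. Proof of Theorem C

### Similarity systems

Here $P_A(s)=\log\sum_{n\in A}r_n^s$. Suppose that $\Sigma$ is not an interval, and that $\Sigma'=h-\Sigma$ is the spectrum of a similarity system with ratios $r_n'$. Primes refer to the second system. Since $[0,\theta]\subset\Sigma$, we have $\theta<h$ and $\sum r_n^h=1$. The same holds with primes.

**Step 1: gaps accumulate at both ends.** Let $s\in(0,h)\setminus\Sigma$, so that $s>\theta$. Go through the terms $r_j^s$ in order, accepting a term whenever the accepted sum stays at most $1$. The first term is accepted. The final sum is less than $1$, since $s\notin\Sigma$. So there is a last rejected index $n$, and
$$T_n(s)<r_n^s,\qquad T_n(s)<1-r_1^s,\qquad s<b_s:=\delta([1,n])<h. \tag{9}$$

The ratio $T_n(z)/r_n^z$ is nonincreasing in $z$, so $T_n(b_s)<r_n^{b_s}$. Hence every alphabet omitting a letter of $[1,n]$ has dimension at most $\delta(\mathbb N\setminus\{n\})<b_s$. Thus $b_s$ is the right endpoint of a gap, and $\delta(A)\ge b_s$ exactly when $A\supset[1,n]$. Also
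$$\sum_jr_j^{b_s+s}\le r_1^s+r_1^sT_n(s)\le1-(1-r_1^s)^2. \tag{10}$$
In particular $b_s>h-s$.

Let $[0,a]$ and $[0,a']$ be the components of $0$ in $\Sigma$ and $\Sigma'$. Then $b_s\le h-a'$. Letting $s\downarrow a$ outside $\Sigma$ in (10) gives
$$\sum_jr_j^{h-a'+a}\le1-(1-r_1^a)^2.$$
So $a'\le a$, with strict inequality if $a>0$. By symmetry $a=a'=0$, and therefore $\theta=\theta'=0$.

**Step 2: comparison of scales.** As in [DS], we compare the effect of a single letter at different points of the spectrum. If $A\subset\tilde A$ and $\delta(A)$ is bounded below by a positive constant, then
$$\delta(\tilde A)-\delta(A)\asymp\sum_{j\in\tilde A\setminus A}r_j^{\delta(A)}\asymp\sum_{j\in\tilde A\setminus A}r_j^{\delta(\tilde A)}. \tag{11}$$
This follows from the mean value theorem applied to $\sum_Ar_j^z$ and $\sum_{\tilde A}r_j^z$. Their derivatives have modulus $\asymp1$ on $[\delta(A),h]$, because $\theta=0$ and $\min A$ is bounded.

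Take $b=b'_s\in(h/2,h)$ from Step 1 for the second system. Then $x=h-b$ is the left endpoint of a gap of $\Sigma$. Write $x=\delta(A)$. By (11), $A$ is cofinite, since otherwise adding a late letter would enter the gap.

Removing a large letter $m$ from $A$ lowers the dimension by $\asymp r_m^x$. The mirror image of the new dimension lies above $b$. By Step 1 and (11), $r_m^x\asymp\sum_{j\in B}(r_j')^b$ for some nonempty $B$. Put $j(m)=\min B$. Since $\theta'=0$,
$$\log r'_{j(m)}\sim\frac xb\log r_m,\qquad 0<\frac xb<1.$$
Apply the same argument with the systems exchanged, and compose. For some $q\in(0,1)$ we obtain indices $\tilde m$ with $\log r_{\tilde m}\sim q\log r_m$. Then $\tilde m<m$ for large $m$, so $\log r_m/\log r_{m-1}$ is bounded.

**Step 3: contradiction.** The number $\delta(\{m,m+1\})$ lies between $1/|\log_2r_{m+1}|$ and $1/|\log_2r_m|$. By Step 2, there is $C$ such that $\Sigma$ meets $[y,Cy]$ for all small $y>0$. By symmetry the same holds for $\Sigma'=h-\Sigma$.

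By (11), small elements of $h-\Sigma$ are comparable to subsums of $\sum r_j^h$. Every such subsum is at most $T_m(h)$ or at least $r_m^h$. Hence $r_m^h\lesssim T_m(h)$ for all $m$. Applying this twice gives $r_m^h\lesssim T_{m+1}(h)$.

Now take $s\notin\Sigma$ small, and $n$ as in (9). Then $2r_{n+2}^s<r_n^s$, so
$$T_{n+1}(h)\le r_{n+2}^{h-s}\,T_n(s)\le2^{-(h-s)/s}r_n^h.$$
This is a contradiction as $s\to0$. ∎

*Remark.* Take a similarity system whose ratios consist of $k^2$ numbers in $[2^{-k^2-1},2^{-k^2}]$ for each large $k$. At the end of every late block, $T_n(z)<r_n^z$ for $z=\delta([1,n])$. As in Step 1, this produces infinitely many gaps, although $s_*=\infty$. So "dense interior" in Theorem A cannot be improved to "a finite union of intervals".

### A symmetric conformal spectrum

Let $X_1,X_2,X_3\subset(0,1)$ be disjoint closed intervals of length $\frac14$. Let $M$ be the $3\times3$ matrix with $M_{13}=M_{32}=M_{33}=\varepsilon\le\frac18$ and all other entries $\frac18$. Choose $C^\infty$ maps $U_i$ of the line with
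$$0<U_i'\le\tfrac18,\qquad U_i([0,1])\subset X_i,\qquad U_i'=M_{ij}\text{ on }X_j.$$
For $\tau\in(0,1]$, let $\sigma_n$ ($n\ge1$) be similarities of ratio $\tau2^{-n}$ that map $X_3$ to nonoverlapping subintervals of $X_3$. Our system consists of $U_1$, $U_2$ and the *tail* maps $\sigma_n\circ U_3$. The logarithms of their derivatives are uniformly Lipschitz near $[0,1]$, so this is a CIFS.

Consider the subsystem given by $H\subset\{1,2\}$ and a set $B$ of tail indices. Its pressure at $s$ is the logarithm of the spectral radius of the matrix $(M_{ij}^s)$ with its rows multiplied by
$$1_H(1),\qquad 1_H(2),\qquad\tau^s\sum_{n\in B}2^{-ns}.$$
For $0<s\le1$, each term $2^{-ns}$ is at most the sum of the later terms. So the last multiplier takes every value in $[0,\tau^s/(2^s-1)]$. By continuity of the spectral radius, the dimensions obtained with a fixed $H$ fill the interval between those for $B=\emptyset$ and $B=\mathbb N$. Thus
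$$\Sigma=[0,a]\cup[\tfrac13,h],$$
where $a$ is the larger of the dimensions of $\{U_1\}\cup\text{tail}$ and $\{U_2\}\cup\text{tail}$. Both $a$ and $h$ are continuous and nondecreasing in $\tau$.

Take $\tau=1$ and let $\varepsilon\to0$. For $|H|=1$ the spectral radius tends to $8^{-s}<1$ for every $s>0$, so $a\to0$. The matrix of the full system remains irreducible at $\varepsilon=0$, through the cycle $1\to2\to3\to1$. Its spectral radius at $s=\frac13$ therefore exceeds $1$, and $h-\frac13$ stays bounded away from zero. Fix $\varepsilon$ with $a<\min(\frac13,h-\frac13)$.

Now let $\tau\to0$. Bounding the spectral radius by column sums gives $h-\frac13=O(\tau^{1/3})$. The first two tail maps alone give $a\gtrsim1/\log(1/\tau)$. By the intermediate value theorem, some $\tau$ has $a=h-\frac13$, and still $0<a<\frac13$. For this $\tau$ we have $\Sigma=[0,a]\cup[h-a,h]$ with $a<h/2$. ∎

## References

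* [BKTZ] S. Baker, H. Koivusalo, S. Troscheit, X. Zhang, *On the Fourier transform of random Bernoulli convolutions*, arXiv:2507.21605.
* [BR] B. Bárány, M. Rams, *Smoothness of random self-similar measures on the line and the existence of interior points*, arXiv:2412.06008.
* [CLN] P. Chitanga, B. Lemmens, R. Nussbaum, *On the structure of the dimension spectrum for continued fraction expansions*, arXiv:2504.20878.
* [CLU1] V. Chousionis, D. Leykekhman, M. Urbański, *The dimension spectrum of conformal graph directed Markov systems*, Selecta Math. 25 (2019); arXiv:1802.01125.
* [CLU2] V. Chousionis, D. Leykekhman, M. Urbański, *On the dimension spectrum of infinite subsystems of continued fractions*, Trans. Amer. Math. Soc. 373 (2020); arXiv:1805.11904.
* [DS] T. Das, D. Simmons, *On the dimension spectra of infinite conformal iterated function systems*, J. Fractal Geom. 9 (2022), 73–87.
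* [DSSS] M. Dekking, K. Simon, B. Székely, N. Szekeres, *The interior of randomly perturbed self-similar sets on the line*, arXiv:2305.00246.
* [E] P. Erdős, *On a lemma of Littlewood and Offord*, Bull. Amer. Math. Soc. 51 (1945), 898–902.
* [KZ] M. Kesseböhmer, S. Zhu, *Dimension sets for infinite IFSs: the Texan conjecture*, J. Number Theory 116 (2006), 230–246.
* [MU1] R. D. Mauldin, M. Urbański, *Dimensions and measures in infinite iterated function systems*, Proc. London Math. Soc. 73 (1996), 105–154.
* [MU2] R. D. Mauldin, M. Urbański, *Graph Directed Markov Systems*, Cambridge University Press, 2003.
* [PSS] Y. Peres, K. Simon, B. Solomyak, *Absolute continuity for random iterated function systems with overlaps*, J. London Math. Soc. 74 (2006); arXiv:math/0502200.
* [R] D. Ruelle, *Zeta-functions for expanding maps and Anosov flows*, Invent. Math. 34 (1976), 231–242.
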